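# Magnetic catalysis to all orders in the meson fluctuations and the weak-field phase diagram of the linear sigma model with quarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine whether plasma screening can produce inverse magnetic catalysis in the two-flavor linear sigma model with quarks. The mesons are treated exactly, with a lattice regulator, and the quarks enter through their local one-loop potential. We prove that a magnetic field of any strength never lowers the chiral condensate below its zero-field value. This holds for any temperature, positive self-coupling and explicit symmetry breaking, and for quark chemical potentials $|\mu|\le\pi T/\sqrt3$. The opposite behavior reported in the weak-field ring approximation is traced to the sign of one Euler–Maclaurin term. Combining the inequality with standard universality arguments, we obtain the weak-field phase diagram in the chiral limit. The second-order line rises as $|eB|^{0.668}$, the first-order line recedes as $|eB|^{3/2}$, and the tricritical point moves to lower $\mu$ as $|eB|^{1/2}$, up to a logarithm. The first of these laws also applies to massless two-flavor QCD if its transition is in the $O(4)$ class.

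## 1 Introduction

Lattice QCD shows that, at physical quark masses, a magnetic field lowers both the chiral crossover temperature and the condensate near the crossover [1]. This inverse magnetic catalysis (IMC) has been attributed to the response of the gluons to sea quarks [2]. Whether chiral dynamics alone can also produce it has remained in dispute.

Ayala, Hernández, Loewe and Villavicencio [3] studied this question in the linear sigma model with quarks (LSMq). They resummed ring diagrams and expanded to order $(eB)^2$. They concluded that screening produces IMC with field-independent couplings, and that it also generates a critical end point (CEP). More recently, IMC was reported with self-consistent masses in the lowest Landau level approximation [4], and the complete one-loop self-energies were computed [5].

Other calculations find catalysis. They include an earlier ring calculation [6], functional renormalization group studies [7,8] and chiral perturbation theory [9,10]; see Ref. [11] for a review. All these results depend on a truncation of the meson fluctuations, which are strongly coupled near the transition.

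In this work we remove that truncation by means of correlation inequalities. Splitting a four-component spin into two plane rotors with oppositely ordered amplitudes is an idea of Dunlop and of Kunz, Pfister and Vuillermot [12]. It was recently used for anisotropic magnets in Ref. [13]. We combine it with the inequality of Messager, Miracle-Solé and Pfister [14] for rotors with arbitrary link phases. This lets us control the effect of a gauge field on the components that do *not* couple to it. To our knowledge, the resulting inequality and its consequences for the chiral transition are new.

In Sec. 2 we define the model, examine the fermion and ring contributions, and prove the inequality. In Sec. 3 we derive the weak-field phase diagram. That section uses the usual assumptions of the theory of critical phenomena, so its results are physical derivations and not theorems. We summarize in Sec. 4.

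## 2 The linear sigma model with quarks

We collect the mesons into a neutral field $z=\sigma+i\pi^0$ and a charged field $w=\pi_1+i\pi_2$, and write $b=|eB|$. The Euclidean Lagrangian is

$$
\mathcal L=\tfrac12|\partial_\mu z|^2+\tfrac12|D_\mu w|^2+U(|z|^2+|w|^2)+W(|z|^2)-h\sigma ,\qquad h\ge0 . \tag{1}
$$

Let $V_f(m^2;B)$ be the one-loop potential of $u$ and $d$ quarks of mass $m$, at temperature $T$ and chemical potential $\mu$. Up to field-independent constants,

$$
U(\rho)=-\frac{a^2}{2}\rho+\frac\lambda4\rho^2+V_f(g^2\rho;0),\qquad W(\rho)=V_f(g^2\rho;B)-V_f(g^2\rho;0). \tag{2}
$$

Equations (1) and (2) contain our only approximation. The quark determinant is replaced by a local potential, and its magnetic part is evaluated on the neutral field, since a constant charged background is not gauge covariant. In Ref. [3] the magnetic part of the quark loop likewise enters only through the neutral field. All meson loops are kept, including those that dress the masses and the self-coupling.

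On a finite periodic lattice the action is

$$
S=-\sum_{\langle xy\rangle}J_{xy}\,{\rm Re}\big(\bar z_xz_y+\bar w_xe^{-iA_{xy}}w_y\big)+\sum_x\big[U(|z_x|^2+|w_x|^2)+W(|z_x|^2)-h\sigma_x\big], \tag{3}
$$

with $J_{xy}\ge0$ and real link phases $A_{xy}=-A_{yx}$. We have absorbed the cell volume into $U$, $W$ and $h$, and the diagonal kinetic terms into $U$. We write $\langle\cdot\rangle_B$ for averages with this action, and $\langle\cdot\rangle_0$ for those with $A=0$, $W=0$ and the same $J$, $U$, $h$.

The proof will use only two conditions:

- **(C1)** $U$ is twice continuously differentiable, $U''\ge0$, and $U(\rho)/\rho\to\infty$ as $\rho\to\infty$.
- **(C2)** $W$ is nonincreasing and has a bounded derivative.

### 2.1 One-loop fermion contribution

Define $b_f=|q_fB|$ and $Z_n=m^2+(\omega_n-i\mu)^2$, with $\omega_n=(2n+1)\pi T$. Then

$$
\frac{\partial V_f}{\partial m^2}=-N_cT\sum_{f,n}\frac{b_f}{2\pi}\sum_{l\ge0}(2-\delta_{l0})\int\frac{dk_3}{2\pi}\frac1{k_3^2+2lb_f+Z_n}. \tag{4}
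$$

At zero field, with a symmetric cutoff on the frequencies, one more derivative gives

$$
\frac{\partial^2V_f(m^2;0)}{\partial(m^2)^2}=\frac{N_cT}{2\pi}\sum_n{\rm Re}\,Z_n^{-1/2}>0 . \tag{5}
$$

Thus (C1) holds for any bare $\lambda>0$. It also holds if $U$ is replaced by a high-temperature expansion truncated at a positive quartic term.

For the magnetic part, take $|\mu|\le\pi T/\sqrt3$. Then

$$
|\arg Z_n|\le2\arctan\frac{|\mu|}{\pi T}\le\frac\pi3 \tag{6}
$$

for all $n$ and all $m^2\ge0$. In particular ${\rm Re}\,Z_n>0$, so we may use Schwinger's proper time. Performing the sum over $l$ and the integral over $k_3$, we get

$$
W'=-\frac{g^2N_cT}{4\pi^{3/2}}\sum_{f,n}{\rm Re}\,F_f(Z_n),\qquad F_f(Z)=\int_0^\infty\frac{d\tau}{\tau^{3/2}}e^{-\tau Z}\,(b_f\tau\coth b_f\tau-1). \tag{7}
$$

Since $0\le x\coth x-1\le x^2/3$, we have $|F_f(Z)|\le\sqrt\pi\,b_f^2/[6({\rm Re}\,Z)^{3/2}]$. The sum therefore converges and $W'$ is bounded.

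To find its sign, insert $x\coth x-1=\sum_{j\ge1}2x^2/(x^2+\pi^2j^2)$. Write $Z=|Z|e^{i\varphi}$ and rotate the contour to $\tau=ye^{-i\varphi}$. The poles lie on the imaginary axis and are not crossed. The result is

$$
F_f(Z)=2\sum_{j\ge1}\int_0^\infty\frac{dy\;y^{1/2}e^{-y|Z|}}{y^2e^{-i\varphi/2}+(\pi j/b_f)^2e^{3i\varphi/2}} . \tag{8}
$$

For $|\varphi|\le\pi/3$ each denominator has a positive real part. Hence ${\rm Re}\,F_f>0$, and (C2) holds for every field strength when $|\mu|\le\pi T/\sqrt3\simeq1.81\,T$.

This range is nearly optimal. At weak field and $m=0$, Eq. (7) is proportional to $\sum_n{\rm Re}\,(|\omega_n|-i\mu)^{-3}$, which changes sign near $\mu=1.9\,T$.

### 2.2 Ring contribution

Before treating all orders, we revisit the ring approximation. The static modes of the charged pion pair, with screened mass $M$, contribute

$$
V_{\rm ring}=\frac{Tb}{2\pi}\sum_{l\ge0}\sqrt{M^2+(2l+1)b}=\frac{T(2b)^{3/2}}{4\pi}\,\zeta\Big(-\frac12,\frac12+\frac{M^2}{2b}\Big), \tag{9}
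$$

where the sum is analytically regularized. Equivalently,

$$
V_{\rm ring}=-\frac{TM^3}{6\pi}+\frac{T}{(4\pi)^{3/2}}\int_0^\infty\frac{d\tau}{\tau^{5/2}}e^{-\tau M^2}\Big(1-\frac{b\tau}{\sinh b\tau}\Big). \tag{10}
$$

The magnetic term is positive and decreases with $M^2$. Since $M^2=\lambda v^2-a^2+\Pi$, where $v$ is the condensate and $\Pi$ the thermal self-energy, this term favors a larger $v$.

For $b\ll M^2$ the magnetic term equals $+Tb^2/(48\pi M)$. The effective potential in the April 2021 version of Ref. [3] has $-Tb^2/(24\pi M)$ instead. The factor $-2$ comes from the Euler–Maclaurin formula. The levels $(2l+1)b$ are midpoints of intervals of width $2b$, which requires the coefficient $B_2(\tfrac12)/2=-1/24$. The endpoint coefficient $B_2/2=1/12$ was used instead. This reverses the sign of the screening effect, and it is consistent with the observation in Ref. [3] that IMC disappears when the ring terms are removed.

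At a continuous transition $M$ is small, and the relevant limit is the opposite one, $M^2\ll b$. There

$$
V_{\rm ring}=c_0Tb^{3/2}-c_1T\sqrt b\,M^2+O(M^4), \tag{11}
$$

$$
c_0=\frac{(\sqrt2-1)\,\zeta(3/2)}{8\pi^2}\simeq0.0137,\qquad c_1=\frac{(2-\sqrt2)\,|\zeta(1/2)|}{8\pi}\simeq0.0340 . \tag{12}
$$

These nonanalytic terms are known from chiral perturbation theory [9,10]. We will use them in Sec. 3.

### 2.3 Phase fluctuations

We need two known inequalities for plane rotors. Let $[\,\cdot\,]_A$ be the average over angles $\theta=(\theta_x)$ with weight

$$
\exp\sum_eK_e\cos(k_e\cdot\theta-A_e),
$$

where $K_e\ge0$ and the $k_e$ are integer vectors. For any integer vectors $k,k'$ and real $c$,

$$
[\cos(k\cdot\theta-c)]_A\le[\cos k\cdot\theta]_0, \tag{13}
$$

$$
[\cos k\cdot\theta\;\cos k'\cdot\theta]_0\ge[\cos k\cdot\theta]_0\,[\cos k'\cdot\theta]_0 . \tag{14}
$$

These are due to Messager, Miracle-Solé and Pfister [14] and to Ginibre [15], respectively. We recall the proof.

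Take two independent copies, $\theta$ without phases and $\theta'$ with phases. Substitute $\theta=\vartheta_+-\vartheta_-$ and $\theta'=\vartheta_++\vartheta_-$. Uniformly distributed $\vartheta_\pm$ give uniformly distributed $\theta,\theta'$, and

$$
\begin{aligned}
\cos k\cdot\theta+\cos(k\cdot\theta'-c)&=2\cos(k\cdot\vartheta_+-\tfrac c2)\cos(k\cdot\vartheta_--\tfrac c2),\\
\cos k\cdot\theta-\cos(k\cdot\theta'-c)&=2\sin(k\cdot\vartheta_+-\tfrac c2)\sin(k\cdot\vartheta_--\tfrac c2).
\end{aligned} \tag{15}
$$

Use the first identity in the joint weight and the second in the difference of the two sides of Eq. (13). On expanding the exponential, every term is a nonnegative multiple of $\int f(\vartheta_+)f(\vartheta_-)=(\int f)^2$, with $f$ real. This proves Eq. (13). Setting $A=0$ and inserting two difference factors proves Eq. (14). Maximizing Eq. (13) over $c$ also gives

$$
\big|[e^{ik\cdot\theta}]_A\big|\le[\cos k\cdot\theta]_0 . \tag{16}
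$$

Now write $z_x=r_xe^{i\alpha_x}$ and $w_x=s_xe^{i\theta_x}$. At fixed amplitudes the two sets of phases decouple, with partition functions

$$
\begin{aligned}
X(r)&=\int d\alpha\,\exp\Big[\sum_{\langle xy\rangle}J_{xy}r_xr_y\cos(\alpha_y-\alpha_x)+h\sum_xr_x\cos\alpha_x\Big],\\
Y_A(s)&=\int d\theta\,\exp\Big[\sum_{\langle xy\rangle}J_{xy}s_xs_y\cos(\theta_y-\theta_x-A_{xy})\Big].
\end{aligned} \tag{17}
$$

Both are rotor systems of the above type, and three properties follow.

**(i)** The derivative of the exponent of $X$ with respect to $r_x$ is

$$
E_x=\sum_yJ_{xy}r_y\cos(\alpha_y-\alpha_x)+h\cos\alpha_x ,
$$

a nonnegative combination of cosines. By Eqs. (14) and (16), for $x\ne y$,

$$
\partial_{r_x}\partial_{r_y}\ln X=J_{xy}[\cos(\alpha_y-\alpha_x)]+[E_xE_y]-[E_x][E_y]\ge0 . \tag{18}
$$

In the same way, $\partial_{s_x}\partial_{s_y}\ln Y_0\ge0$.

**(ii)** The average $[\cos k\cdot\alpha]$ is nonnegative by Eq. (16). Its derivative with respect to $r_x$ is its covariance with $E_x$, so it is nondecreasing in every $r_x$. Likewise $[\cos k\cdot\theta]_0$ is nonnegative and nondecreasing in every $s_x$.

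**(iii)** By Eq. (13),

$$
\partial_{s_x}\ln\frac{Y_A}{Y_0}=\sum_yJ_{xy}s_y\Big([\cos(\theta_y-\theta_x-A_{xy})]_A-[\cos(\theta_y-\theta_x)]_0\Big)\le0 . \tag{19}
$$

### 2.4 Amplitude fluctuations

At zero field the amplitudes have the probability density

$$
p_0(r,s)\propto X(r)\,Y_0(s)\prod_xr_xs_x\,e^{-U(r_x^2+s_x^2)} . \tag{20}
$$

We regard it as a function of the variables $(r_x,-s_x)$. We call a function *increasing* if it is nondecreasing in each of these variables.

All mixed second derivatives of $\ln p_0$ in these variables are nonnegative. For two $r$'s or two $s$'s, this is property (i). For $r_x$ and $-s_y$, the derivative is $4r_xs_xU''\delta_{xy}$, which is nonnegative by (C1).

We can therefore apply the Fortuin–Kasteleyn–Ginibre (FKG) inequality [16]. It states that if a positive density on a product of intervals satisfies $\partial_i\partial_j\ln p\ge0$ for all $i\ne j$, then any two increasing square-integrable functions have nonnegative covariance.

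In the presence of the field, the density is proportional to $p_0R$, where

$$
R(r,s)=\frac{Y_A(s)}{Y_0(s)}\prod_xe^{-W(r_x^2)} . \tag{21}
$$

By property (iii) and (C2), $R$ is increasing. It is bounded by ${\rm const}\times\exp({\rm const}\sum_xr_x^2)$, so it is square integrable by (C1). For any increasing $G(r,s)$ of at most polynomial growth, FKG then gives

$$
\langle G\rangle_B=\frac{\langle GR\rangle_0}{\langle R\rangle_0}\ge\langle G\rangle_0 . \tag{22}
$$

Only the zero-field density has to satisfy the FKG condition. Nothing is required of $\ln Y_A$ beyond Eq. (19).

It remains to choose $G$. At fixed amplitudes, the averages of $\sigma_x$ and ${\rm Re}\,\bar z_xz_y$ are

$$
r_x[\cos\alpha_x]\qquad\text{and}\qquad r_xr_y[\cos(\alpha_y-\alpha_x)] .
$$

These functions do not depend on $A$ or $W$, and they are increasing by property (ii). For the charged field, Eq. (16) bounds the modulus of the average of $\bar w_xw_y$ by $s_xs_y[\cos(\theta_y-\theta_x)]_0$. The negative of this function is increasing. Applying Eq. (22) to these three functions proves our main result.

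**Theorem.** *Assume (C1) and (C2). For every finite lattice, every $h\ge0$ and arbitrary link phases $A_{xy}$,*

$$
\langle\sigma_x\rangle_B\ge\langle\sigma_x\rangle_0, \tag{23}
$$

$$
\langle\sigma_x\sigma_y+\pi^0_x\pi^0_y\rangle_B\ge\langle\sigma_x\sigma_y+\pi^0_x\pi^0_y\rangle_0, \tag{24}
$$

$$
|\langle\bar w_xw_y\rangle_B|\le\langle\bar w_xw_y\rangle_0 . \tag{25}
$$

*In particular, these inequalities hold in the model of Eq. (2) for all $\lambda>0$, $a^2$, $g$, $T>0$ and $B$, provided $|\mu|\le\pi T/\sqrt3$.*

The two sides have the same bare parameters. The inequalities therefore survive renormalization with $B$-independent counterterms, and any infinite-volume or continuum limit that exists. Taking infinite volume and then $h\to0^+$, we find that every point of the above range that is chirally broken at $B=0$ remains broken at $B\ne0$. Thus

$$
T_c(B)\ge T_c(0). \tag{26}
$$

The mechanism is simple. The field suppresses the charged pions, and because they repel the neutral field, their suppression strengthens the neutral condensate.

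The theorem compares $B$ with zero field. It does not assert monotonicity between two nonzero fields, which is the comparison made in Ref. [4]. It does show that if a resummation of this model gives a condensate below the zero-field value, the effect is an artifact of the resummation.

## 3 The magnetized phase diagram in the chiral limit

We now set $h=0$ and $T>0$. We assume that the only massless modes at the transition are static modes of the chiral field, and that the transitions obey the standard scaling laws of their universality classes.

### 3.1 Strict increase of the critical temperature

Let the zero-field transition be in the $O(4)$ class [17], and define $t=T/T_c(0)-1$. Summing Eq. (24) over $y$ bounds the neutral susceptibility in the symmetric phase:

$$
\chi(T,B)\ge\chi(T,0)\simeq\Gamma\,t^{-\gamma_4},\qquad\gamma_4\simeq1.469 . \tag{27}
$$

At $B\ne0$ the symmetry acting on the order parameter is only $O(2)$. Suppose that $T_c(B)=T_c(0)$. As $t\to0^+$, $\chi(T,B)$ would diverge with exponent $\gamma_2\simeq1.318$ at an $O(2)$ critical point, or with exponent $1$ at a tricritical point. At a first-order transition it would stay finite. (The exponents are from Ref. [18].)

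Each of these cases violates Eq. (27), because $\gamma_2<\gamma_4$. Wherever the theorem applies, we therefore have

$$
T_c(B)>T_c(0)\qquad\text{for every }B\ne0 . \tag{28}
$$

### 3.2 Second-order line

We first take $W=0$. The vector potential couples to a conserved current, so $b$ has scaling dimension exactly 2. It enters only through $b\xi^2$, where $\xi\propto t^{-\nu}$ is the zero-field correlation length. The same scaling is used for superconductors [19] and for conformal theories in a magnetic field [20]. Hence

$$
\chi=b^{-\gamma_4/2\nu}\,\mathcal G\big(t\,b^{-1/2\nu}\big), \tag{29}
$$

where $\mathcal G$ is universal up to normalizations. The transition occurs at the singular point $x_c$ of $\mathcal G(x)$.

Scaling alone does not fix the sign of $x_c$, but the theorem does. Equation (27) becomes $\mathcal G(x)\ge\Gamma x^{-\gamma_4}$ for $x>0$. This requires $x_c\ge0$, and the argument of Sec. 3.1 excludes $x_c=0$.

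We next restore the modes that are massive at the transition: the full quark determinant, the nonstatic mesons and, in QCD, the gluons. Integrating them out adds local operators to the three-dimensional theory, with coefficients analytic in $B$. An operator of dimension $\Delta$ with a coefficient of order $b^j$ has relative size $b^{\,j+(\Delta-3)/2}$ at the length $b^{-1/2}$.

- For $j=1$ the operator carries a vector index. Gradients integrate to zero, and otherwise unitarity requires $\Delta\ge2$. Its effect is at most $O(b^{1/2})$.
- For $j\ge2$, unitarity requires $\Delta\ge1/2$. Its effect is at most $O(b^{3/4})$.

All these corrections vanish as $b\to0$, so $\mathcal G$ is unchanged. Using $\nu\simeq0.748$ [18], we obtain

$$
T_c(\mu,B)-T_c(\mu,0)\simeq C(\mu)\,|eB|^{1/(2\nu)},\qquad C(\mu)>0,\qquad\frac1{2\nu}\simeq0.668 . \tag{30}
$$

Because it follows from universality, this law requires neither the local quark approximation nor the bound on $\mu$. It holds along the whole $O(4)$ line of the LSMq with dynamical quarks, and in massless two-flavor QCD if its transition is in this class.

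The sign can be checked at weak coupling, in the window $\lambda T\ll\sqrt b\ll T$ with $g^2\lesssim\lambda$. By Eq. (11), the squared neutral screening mass is

$$
-a^2+\Big(\frac\lambda2+g^2\Big)T^2-2c_1\lambda T\sqrt b .
$$

Setting it to zero gives

$$
T_c(B)-T_c(0)\simeq\frac{2c_1\lambda}{\lambda+2g^2}\sqrt{|eB|}\simeq0.068\,\frac{\lambda}{\lambda+2g^2}\sqrt{|eB|}. \tag{31}
$$

At weaker fields this crosses over to Eq. (30). An expansion in $(eB)^2$ captures neither regime.

### 3.3 First-order line

Suppose that, at zero field, the broken phase coexists with a symmetric phase whose screening masses are all nonzero. The grand potential of the symmetric phase changes by $O(b^2)$ in a weak field.

The broken phase contains two charged Goldstone modes. Their interactions vanish at long distances, and their stiffness drops out of the determinant. By Eq. (11) with $M=0$, its grand potential rises by $c_0Tb^{3/2}+o(b^{3/2})$, whatever the couplings.

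Let $\Delta\mathcal S$ and $\Delta n$ be the entropy and quark densities of the symmetric phase minus those of the broken phase. Equating the two grand potentials gives the displacement of the line:

$$
\Delta\mathcal S\,\delta T+\Delta n\,\delta\mu\simeq-c_0\,T\,|eB|^{3/2}. \tag{32}
$$

The broken phase thus recedes. Agasian and Fedorov [21] used pion diamagnetism in a similar way, in a two-phase model of deconfinement.

Equation (32) also constrains the zero-field theory. Apply it to the model with $W=0$, where the theorem holds for every $\mu$. A weak field would then restore the symmetry at points that are broken at $B=0$, in contradiction with Eq. (23).

It follows that a potential satisfying (C1) cannot have such a first-order transition, at any coupling strength. Meson screening alone therefore cannot create a CEP. A first-order line needs a nonconvex $U$, for instance from a negative effective quartic coupling, or interactions beyond Eq. (1).

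### 3.4 Critical end point

In the chiral limit, the CEP is a tricritical point. We assume it is an ordinary one, with a positive gradient term. The static potential near it is

$$
\frac{m_3^2}{2}\phi^2+\frac u4\phi^4+\frac\kappa6\phi^6,\qquad\phi^2=|z|^2+|w|^2,\quad\kappa>0 . \tag{33}
$$

Three is the upper critical dimension, so perturbation theory is controlled at long distances. At the scale $\sqrt b$, with $L=\ln(T^2/b)$, the couplings run as [22]

$$
\kappa T^2\propto L^{-1},\qquad u\propto u_0\,L^{-2(N+4)/(3N+22)}=u_0\,L^{-8/17}, \tag{34}
$$

where $N=4$. The coupling $u_0$ measures the distance from the tricritical point along the zero-field line. It is positive on the second-order side, which we take to lie at lower $\mu$.

In a neutral background the charged pions have $M^2=m_3^2+u|z|^2+\kappa|z|^4$. Integrating them out with Eq. (11) gives the neutral couplings

$$
u_z=u-4c_1\kappa T\sqrt b,\qquad m_z^2=m_3^2-2c_1uT\sqrt b+O(\kappa T^2b). \tag{35}
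$$

For $u\sim\kappa T\sqrt b$, higher orders are suppressed by powers of $\kappa T^2\propto1/L$.

The new tricritical point satisfies $u_z=m_z^2=0$. It lies at $u=4c_1\kappa T\sqrt b>0$, with $m_3^2$ of order $b$ up to logarithms. To leading order it therefore slides along the zero-field line into the second-order region:

$$
\mu_t(B)-\mu_t(0)\propto-\,|eB|^{1/2}\Big[\ln\frac{T^2}{|eB|}\Big]^{-9/17}. \tag{36}
$$

If the line has negative slope, the tricritical temperature rises. The direction in $\mu$ agrees with Ref. [3], but the direction in $T$ is the opposite.

## 4 Summary and perspectives

We have proved that meson fluctuations in the LSMq, summed to all orders, cannot lower the condensate below its zero-field value. The proof covers any field strength and any positive self-coupling. It includes the local one-loop quark potential for baryon chemical potentials up to $\sqrt3\,\pi T\simeq5.4\,T$.

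With the usual scaling assumptions, the inequality also fixes the sign of the universal weak-field shift of the critical temperature, Eq. (30). Equations (32) and (36) complete the weak-field phase diagram in the chiral limit.

The theorem does not cover the nonlocal part of the quark determinant, which includes the anisotropic meson kinetic terms proposed in Ref. [23]. Nor does it cover a $B$-dependent quark potential for the charged field, or gluons. At $\mu=0$, any explanation of IMC must rely on effects beyond Eq. (1), such as these.

There is no conflict with the lattice results at physical masses [1]. There the correlation length is finite, and the weak-field response is of order $(eB)^2$, with either sign allowed.

Equation (30) does, however, make a prediction for QCD. If the chiral transition is in the $O(4)$ class, then at a fixed and sufficiently weak field the shift of the crossover temperature must become positive as the light quark masses go to zero. If IMC persists at stronger fields, $T_c(B)$ in the chiral limit must first rise and then fall. Extending the mass scan of Ref. [24] below the physical pion mass would test this.
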